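\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\IN}{\mathbb N}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\ACD}{\mathbf{AC}(\IN)}
\newcommand{\ACDF}{\mathbf{AC}(\IN,\mathbf{fin})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Countable choice, shortest covers and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The setting is $\ZF$, set theory without choice. Morillon proved that countable choice makes the closed unit ball of every uniformly convex Banach space compact in the convex topology. We give a simpler proof of this theorem and of the metric criterion behind it. The recursive construction of filters is replaced by one observation: in a shortest cover, no ball is superfluous.
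\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation of the results}
All arguments take place in $\ZF$, supplemented where indicated by the axiom of countable choice:
\begin{quote}
$\ACD$: \emph{Every sequence of non-empty sets has a choice function.}
\end{quote}
The main result of Morillon's paper \cite{Mo08} is that, under $\ACD$, the closed unit ball of a uniformly convex Banach space is compact in the convex topology. It is deduced there from a criterion for complete metric spaces. We reprove the criterion in its full generality (Theorem~\ref{theo:criterion} in Section~\ref{sec:criterion}) and then the result on Banach spaces (Theorem~\ref{theo:uc} in Section~\ref{sec:uc}). Both proofs start from the definitions and quote no other theorem.

The proof in \cite{Mo08} uses a lattice of closed sets, its filters, and the sets which are stationary for a filter. It enlarges a given filter by balls, chooses a sequence of finite families of small sets, and then builds an increasing sequence of filters. At each stage it must find a small set compatible with the original filter and with all the sets already selected.

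We work instead with one fixed open cover, as in the Heine--Borel theorem. For each $n$, independently, we choose a \emph{shortest} list of balls of radius $2^{-n}$ covering what is left to be covered. Minimality alone forces every ball of one list to meet a ball of the next. So we may go from list to list, always taking the first ball which meets the current one, and the centers converge. No compatibility condition has to be carried along, and neither filters, subsequences nor K\"onig's lemma are needed.

\subsection{Earlier work}
Delhomm\'e and Morillon \cite{De-Mo} obtained the compactness of the ball from the axiom of Dependent Choices, which is stronger than $\ACD$. Fremlin \cite[566P]{Fr} treated Hilbert spaces with $\ACD$. For the spaces $\ell^2(I)$, countable choice for finite sets is enough \cite{Mo10}. For all uniformly convex spaces under $\ACD$, the only earlier proof known to us is that of \cite{Mo08}.

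From that proof we keep the critical radius and the use of thin crowns (Step~1 below, in dual form), as well as the short choice-free argument for Theorem~\ref{theo:criterion}-(ii). The simplification lies in Steps~2 and~3 and in the machinery which they make unnecessary. These steps amount to proving a form of Kuratowski's intersection theorem \cite{Ku}, and the passage from one finite net to the next is familiar from the proof that the Hausdorff metric is complete. Measures of noncompactness were related to uniform convexity, in $\mathbf{ZFC}$, by Goebel and S\c{e}kowski \cite{Go-Se}.

\section{A criterion of compactness}\label{sec:criterion}

\subsection{Balls and crowns}
In a metric space $(X,d)$ we write
\[
B(a,r):=\{x : d(a,x)\le r\},\qquad D(a,r,r'):=\{x : r\le d(a,x)\le r'\}.
\]
As in \cite{Mo08}, \emph{completeness} means that a family of non-empty closed sets has a common point whenever it is stable under finite intersections and has members of arbitrarily small diameter. Cauchy sequences then converge: consider the closures of their tails.

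\begin{definition}[\cite{Mo08}]
A family $\mathcal C$ of subsets of $X$ is \emph{small in thin crowns around $a$} if, for all $R>0$ and $\varepsilon>0$, there is $\eta\in\,]0,R[$ such that all members of $\mathcal C$ included in $D(a,R-\eta,R+\eta)$ have diameter $<\varepsilon$.
\end{definition}

\subsection{Sub-bases and compactness}
Let $\mathcal C$ be a family of subsets of $X$. Call a set \emph{basic} if its complement is a finite union of members of $\mathcal C$. The family $\mathcal C$ is a \emph{sub-basis of closed sets} for a topology if basic sets are open and every open set is a union of basic sets. Compactness means that open covers have finite subcovers.

A non-empty set $A\subseteq X$ is \emph{closely $\mathcal C$-compact} if some function assigns a point of $A\cap\bigcap_i C_i$ to each family $(C_i)$ in $\mathcal C$ whose finite intersections all meet $A$.

\subsection{The criterion}
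\begin{theorem}[{\cite[Theorem~1]{Mo08}}]\label{theo:criterion}
Let $a$ be a point of a complete metric space $(X,d)$, and let $\mathcal T$ be a topology on $X$ coarser than the metric topology. Suppose that $\mathcal T$ has a sub-basis of closed sets $\mathcal C$ which is stable under finite intersections, contains the balls $B(a,r)$, and is small in thin crowns around $a$.
\begin{enumerate}[(i)]
\item Under $\ACD$, the balls $B(a,r)$, and hence all bounded $\mathcal T$-closed sets, are $\mathcal T$-compact.
\item In $\ZF$, the non-empty bounded members of $\mathcal C$ are closely $\mathcal C$-compact.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Given an open cover of a ball centered at $a$, add the complement of this ball, and let $\mathcal U$ consist of all basic sets included in one of the resulting open sets. Then $\mathcal U$ covers $X$. Call a set \emph{finitely covered} if finitely many members of $\mathcal U$ cover it. It suffices to show that
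\[
R:=\sup\{r\ge 0 : B(a,r)\text{ is finitely covered}\}
\]
is infinite. Since a member of $\mathcal U$ is a metric neighborhood of $a$, we have $R>0$. Suppose that $R<\infty$.

Call $N\subseteq X$ \emph{negligible} if $N\cap B(a,r)$ is finitely covered for some $r>R$. Subsets and finite unions of negligible sets are negligible. Each member of $\mathcal U$ is negligible, and $X$ is not.

\smallskip
\emph{Step 1: for each $\varepsilon>0$, finitely many balls of radius $\varepsilon$ cover $X$ up to a negligible set.}
Take the number $\eta$ given by smallness for $R$ and $\varepsilon$, and take $U_1,\dots,U_k\in\mathcal U$ covering $B(a,R-\eta)$. The set
\[
B(a,R+\eta)\setminus(U_1\cup\dots\cup U_k)
\]
has a negligible complement. By distributivity, it is a finite union of members of $\mathcal C$. Each of them lies in $D(a,R-\eta,R+\eta)$, hence in a ball of radius $\varepsilon$.

\smallskip
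\emph{Step 2: shortest covers.}
By $\ACD$, choose for every $n\in\IN$ a finite sequence $S_n$ of points, \emph{of least possible length}, such that the balls $B(s,2^{-n})$, $s\in S_n$, cover $X$ up to a negligible set. Every non-negligible set meets one of these balls; in particular $S_n$ is not empty. Moreover, \emph{none of these balls is negligible}, since otherwise its center could be deleted from $S_n$.

\smallskip
\emph{Step 3: a chain of balls.}
Let $x_0$ be the first term of $S_0$. Given $x_n\in S_n$, the ball $B(x_n,2^{-n})$ is not negligible, so it meets $B(s,2^{-n-1})$ for some term $s$ of $S_{n+1}$. Let $x_{n+1}$ be the first such term. Then $d(x_n,x_{n+1})\le 2^{1-n}$, so $(x_n)$ converges to a point, which lies in some $U\in\mathcal U$. As $U$ is open for the metric, $B(x_n,2^{-n})\subseteq U$ for large $n$. This ball is then negligible, contrary to Step~2.
\end{proof}

\begin{proof}[Proof of (ii), following \cite{Mo08}]
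Let $A\in\mathcal C$ be non-empty and bounded, and let $(C_i)$ be a family in $\mathcal C$ whose finite intersections meet $A$. Let $F$ range over the sets $A\cap C_{i_1}\cap\dots\cap C_{i_k}$, $k\ge 0$, and put $R:=\sup_F d(a,F)<\infty$. The sets $F\cap B(a,r)$, $r>R$, are non-empty members of $\mathcal C$ and form a family stable under finite intersections. Their diameters can be made arbitrarily small. This is clear if $R=0$; otherwise take $\eta$ given by smallness, $r=R+\eta$, and $F$ with $d(a,F)>R-\eta$. By completeness they have exactly one common point, and we assign this point to $(C_i)$.
\end{proof}

\begin{remark}\label{rem:wo}
Apart from finitely many choices, the proof of (i) chooses only the sequences $S_n$. If $X$ has a well-ordered dense subset, take all centers in this subset and let $S_n$ be the lexicographically first of the shortest sequences. In this case (i) holds in $\ZF$.
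\end{remark}

\section{Weak compactness in a uniformly convex Banach space}\label{sec:uc}

\subsection{Uniform convexity}
Let $E$ be a real normed space, with closed unit ball $B_E$. It is \emph{uniformly convex} if to each $\varepsilon>0$ corresponds some $\delta(\varepsilon)>0$ such that
\[
x,y\in B_E,\quad \|x-y\|>\varepsilon\quad\Longrightarrow\quad \Big\|\frac{x+y}{2}\Big\|<1-\delta(\varepsilon).
\]

\begin{proposition}\label{prop:crown}
The convex subsets of a uniformly convex space are small in thin crowns around $0$.
\end{proposition}

\begin{proof}
Given $R,\varepsilon>0$, put $\delta:=\delta(\varepsilon/(4R))$ and take $\eta\in\,]0,R[$ with $R-\eta\ge(1-\delta)(R+\eta)$. Let $x,y$ belong to a convex subset of $D(0,R-\eta,R+\eta)$. Then $x/(R+\eta)$ and $y/(R+\eta)$ lie in $B_E$, and their midpoint has norm at least $1-\delta$. Therefore $\|x-y\|\le (R+\eta)\varepsilon/(4R)\le\varepsilon/2$.
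\end{proof}

\subsection{Compactness in the convex topology}
The \emph{convex topology} of $E$ has the norm-closed convex sets as a sub-basis of closed sets. It lies between the weak topology and the norm topology.

\begin{theorem}[{\cite[Theorems~3-(i) and~4]{Mo08}}]\label{theo:uc}
Let $E$ be a uniformly convex Banach space, endowed with the convex topology.
\begin{enumerate}[(i)]
\item Under $\ACD$, the ball $B_E$ and all bounded closed subsets of $E$ are compact, and hence weakly compact.
\item In $\ZF$, the ball $B_E$ is closely $\mathcal C$-compact, where $\mathcal C$ is the family of closed convex sets.
\end{enumerate}
\end{theorem}

\begin{proof}
The family $\mathcal C$ is stable under intersections and contains the balls. By Proposition~\ref{prop:crown}, Theorem~\ref{theo:criterion} applies with $a=0$.
\end{proof}

\subsection{Other weak forms of choice}
Theorem~3 of \cite{Mo08} contains two complements to Theorem~\ref{theo:uc}-(i). We recall why they hold; they play no part in the proofs above.

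\begin{remark}
The compactness of these balls does not imply $\ACD$. Indeed, the Boolean Prime Ideal axiom $\BPI$ yields Alexander's lemma, by which compactness may be tested on a sub-basis, so it turns Theorem~\ref{theo:uc}-(ii) into the compactness of $B_E$. But $\BPI$ does not imply $\ACD$. See \cite{Ho-Ru} for both facts.
\end{remark}

\begin{remark}
The axiom $\ACDF$ of countable choice for finite sets is equivalent to the weak compactness of the unit ball of $\ell^2(\bigcup_n F_n)$ for all sequences $(F_n)$ of finite sets. Under $\ACDF$ this Hilbert space is separable, and Remark~\ref{rem:wo} applies. The converse goes back to \cite{Fo-Mo}. Assume the $F_n$ non-empty and disjoint, and let $Z_n$ be the set of points of the ball whose restriction to $F_n$ is $2^{-n-1}1_{\{i\}}$ for some $i\in F_n$. These sets are weakly closed and have the finite intersection property, and a common point singles out one element of each $F_n$.
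\end{remark}

\begin{thebibliography}{9}

\bibitem{De-Mo}
C.~Delhomm\'e and M.~Morillon, \emph{Dependent choices and weak compactness}, Notre Dame J. Formal Logic \textbf{40} (1999), 568--573.

\bibitem{Fo-Mo}
J.~Fossy and M.~Morillon, \emph{The Baire category property and some notions of compactness}, J. London Math. Soc. (2) \textbf{57} (1998), 1--19.

\bibitem{Fr}
D.~H. Fremlin, \emph{Measure Theory}, Vol.~5, Chapter~56: Choice and determinacy.

\bibitem{Go-Se}
K.~Goebel and T.~S\c{e}kowski, \emph{The modulus of noncompact convexity}, Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A \textbf{38} (1984), 41--48.

\bibitem{Ho-Ru}
P.~Howard and J.~E. Rubin, \emph{Consequences of the Axiom of Choice}, Math. Surveys Monogr. \textbf{59}, Amer. Math. Soc., 1998.

\bibitem{Ku}
K.~Kuratowski, \emph{Sur les espaces complets}, Fund. Math. \textbf{15} (1930), 301--309.

\bibitem{Mo08}
M.~Morillon, \emph{Countable choice and compactness}, arXiv:0803.3131 (2008).

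\bibitem{Mo10}
M.~Morillon, \emph{Notions of compactness for special subsets of $\mathbb R^I$ and some weak forms of the axiom of choice}, J. Symbolic Logic \textbf{75} (2010), 255--268; see also arXiv:0804.0154.

\end{thebibliography}

\end{document}
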